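\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,tikz}
\usepackage[font=footnotesize]{caption}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{ques}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{clm}{Claim}[section]
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\ }{\hfill$\diamondsuit$\par\smallskip}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\st}{\chi'_{\mathrm{st}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\title{Star Edge-Coloring Planar Graphs\\ with Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Wang, and Wang proved that every planar graph with maximum degree $D$ has a star edge-coloring with at most $\frac{11}4D+18$ colors, and some trees need $\lfloor\frac32D\rfloor$ colors. We show that the correct leading coefficient for planar graphs is $\frac74$. For each $D\ge2$, we construct a planar graph with maximum degree $D$ that needs at least $\frac74D-\frac34$ colors. We also prove that $(\frac74+o(1))D$ colors suffice for all planar graphs, and indeed for all $K_{3,t}$-minor-free graphs with $t$ fixed. The upper bound adapts the token passing technique that Cranston and Yu developed to study cliques in squares of sparse graphs.
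\end{abstract}

\section{Introduction}

A \emph{star edge-coloring} of a graph $G$ is a proper edge-coloring in which every path or cycle with four edges gets at least three colors. The \emph{star chromatic index}, $\st(G)$, is the least number of colors in such a coloring. A color is \emph{missing} at a vertex if it is used on no edge incident to that vertex. So a proper edge-coloring $\vph$ is a star edge-coloring precisely when, for every path $vxw$,
\begin{equation}
\text{$\vph(xw)$ is missing at $v$\quad or\quad $\vph(vx)$ is missing at $w$.}\tag{$\star$}\label{star}
\end{equation}
We ask how large $\st(G)$ can be when $G$ is planar and has maximum degree $D$. The following two theorems answer this question asymptotically.

\begin{thm}\label{lower}
For every integer $D\ge2$, some bipartite planar graph $G$ with treewidth $2$ and $\Delta(G)=D$ has $\st(G)\ge\frac74D-\frac34$.
\end{thm}

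\begin{thm}\label{upper}
Fix an integer $t\ge3$ and a real $\delta>0$, and let $D$ be sufficiently large. If $G$ has no $K_{3,t}$ minor and $\Delta(G)\le D$, then $\st(G)\le(\frac74+\delta)D$.
\end{thm}

A graph with Euler genus $\gamma$ has no $K_{3,2\gamma+3}$ minor. Thus the maximum of $\st(G)$, subject to $\Delta(G)\le D$, is $(\frac74+o(1))D$ for planar graphs, for $K_4$-minor-free graphs, and for graphs embeddable in any fixed surface.

Star edge-coloring was introduced by Liu and Deng~\cite{LD}; for a survey, see~\cite{LS}. Dvo\v{r}\'ak, Mohar, and \v{S}\'amal~\cite{DMS} proved that every graph with maximum degree $D$ has star chromatic index at most $D\cdot2^{O(\sqrt{\log D})}$, and they asked whether a linear bound holds for complete graphs.

For sparse graphs linear bounds are known, and the problem is to find the best coefficient. Bezegov\'a et al.~\cite{BLMSS} showed that $\lfloor\frac32D\rfloor$ colors suffice for trees, that this is sharp, and that $\lfloor\frac32D\rfloor+12$ colors suffice for outerplanar graphs. The same coefficient is correct for $K_{2,D}$; see~\cite{CGR}. Wang, Wang, and Wang~\cite{WWW} proved the bound $\lfloor\frac32D\rfloor+18$ for planar graphs without 4-cycles. When 4-cycles are allowed, they obtained $\frac94D+6$ for $K_4$-minor-free graphs and $\frac{11}4D+18$ for planar graphs. As far as we know, the coefficients $\frac94$ and $\frac{11}4$ have not since been lowered, and no planar graphs were known to require a coefficient above $\frac32$.

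Our method comes from work on a different problem. Cranston and Yu~\cite{CY} bounded the size of a clique in the square of a 2-degenerate graph. They delete the vertices in a degeneracy order, with each vertex passing tokens to its later neighbors. By counting tokens, they show that almost every vertex of the clique has two big later neighbors, so it can be viewed as an edge of a multigraph. They discard the other vertices and solve the problem for the resulting ``nice'' graph. Multigraphs play a similar role in the work on Wegner's Conjecture by Havet et al.~\cite{HHMR}, by Amini, Esperet, and van den Heuvel~\cite{AEvdH}, and recently by Lu and Wang~\cite{LW}. We use tokens to discard edges rather than vertices, and we apply them to the whole graph rather than to one clique.

The graphs for Theorem~\ref{lower} combine the two known reasons for needing $\frac32D$ colors: a tree of depth 2, and $K_{2,D}$.

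\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=.75]
\tikzset{big/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6pt,semithick},
mid/.style={circle,draw,fill=black,inner sep=0pt,minimum size=4.5pt},
leaf/.style={circle,draw,fill=gray!40,inner sep=0pt,minimum size=3pt}}
\node[big,label=above:{\footnotesize$x$}] (x) at (0,2) {};
\node[big,label=below:{\footnotesize$y$}] (y) at (0,-2) {};
\foreach \i in {0,...,4}{
\node[mid] (v\i) at (2*\i-4,0) {};
\draw (x) -- (v\i) -- (y);
\foreach \a in {-15,0,15}
\draw (v\i) -- ++(\a:1) node[leaf] {};
}
\end{tikzpicture}
\caption{The graph $G_D$ of Example~\ref{ex1} when $D=5$. The set $V$ is black.\label{fig1}}
\end{figure}

\begin{example}\label{ex1}
Form $G_D$ from $K_{2,D}$, with parts $\{x,y\}$ and $V$, by adding $D-2$ pendent edges at each vertex of $V$; see Figure~\ref{fig1}. This graph is bipartite and planar, with treewidth 2 and maximum degree $D$. To prove Theorem~\ref{lower}, we show that $\st(G_D)\ge\frac74D-\frac34$.

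Let $\vph$ be a star edge-coloring with $Q$ colors. Let $Z$ be the set of colors used at both $x$ and $y$, and let $z:=|Z|$. Let $V_x:=\{v\in V:\vph(vx)\in Z\}$, and define $V_y$ analogously. Both sets have size $z$. Applying \eqref{star} to the paths $xvy$ shows that they are disjoint.

Call $(v,c)$ a \emph{gap} if $v\in V$ and color $c$ is missing at $v$. There are $D(Q-D)$ gaps. For each pair $\{v,w\}\subseteq V$, condition \eqref{star} implies that $(v,\vph(wx))$ or $(w,\vph(vx))$ is a gap. Choose one such gap for each pair, and call the resulting set $\Gamma_x$. Distinct pairs give distinct gaps, so $|\Gamma_x|=\binom D2$. Define $\Gamma_y$ analogously.

Each $(v,c)\in\Gamma_x\cap\Gamma_y$ has $c\in Z$. If $v\in V_x$, then this gap was put in $\Gamma_x$ for a pair contained in $V_x$, so there are at most $\binom z2$ such gaps. Likewise, at most $\binom z2$ have $v\in V_y$. At most $(D-2z)z$ have $v\notin V_x\cup V_y$. Hence $|\Gamma_x\cap\Gamma_y|\le z(D-1-z)\le\frac14(D-1)^2$, and
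\[
D(Q-D)\ge|\Gamma_x\cup\Gamma_y|\ge D(D-1)-\tfrac14(D-1)^2\ge\tfrac34D(D-1).
\]
Thus $Q\ge\frac74D-\frac34$.\hfill$\diamondsuit$
\end{example}

\subsection{Overview of Proofs}

Example~\ref{ex1} suggests how to use $\frac74D$ colors. Each vertex should miss $\frac37$ of them. The vertices $x$ and $y$ should both miss a common $\frac17$ of the colors, and each $v\in V$ should miss half of the other $\frac67$, with the halves chosen by a tournament on $V$. In a general graph, the vertices of $V$ may in turn play the roles of $x$ and $y$, so we need this pattern to reproduce itself. The next definition gives enough structure for that.

\begin{defn}\label{nice}
Fix positive integers $D,b,r$ and a real $\eps>0$. Let $G$ be a graph with $\Delta(G)\le D$. Suppose $V(G)$ is partitioned into \emph{units} of size 1 or 2, and each unit has at most two \emph{anchors}, which are vertices outside that unit. Two vertices forming a unit are \emph{mates}, and the anchors of a vertex are those of its unit. Let $H$ be the simple graph on $V(G)$ in which two vertices are adjacent if they are the two anchors of some unit. We call $G$ \emph{nice} (w.r.t.~$D,\eps,b,r$) if the units and anchors can be chosen so that the following hold.
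\begin{enumerate}
\item[(a)] Each edge of $G$ joins some vertex to one of its anchors.
\item[(b)] Each vertex is an anchor of at most $D$ units, and $\Delta(H)\le1/\eps$.
\item[(c)] Any two vertices with more than $\frac23D$ common neighbors in $G$ are mates.
\item[(d)] There are partitions $\B_1,\ldots,\B_r$ of $V(G)$ into \emph{pieces} of size at most $b$, such that each edge of $H$ has its ends in distinct pieces for at most $\eps r$ of these partitions.
\item[(e)] The pieces of each $\B_g$ can be ordered so that, whenever $a$ is an anchor of $v$, the piece containing $a$ strictly precedes the piece containing $v$.
\end{enumerate}
\end{defn}

In Section~\ref{nice-sec} we color nice graphs.

\begin{thm}\label{nice-thm}
Fix positive integers $b,r$ and a real $\eps$ with $0<\eps\le\frac1{24}$, and let $D$ be sufficiently large. If $G$ is nice w.r.t.~$D,\eps,b,r$, then $\st(G)\le(\frac74+11\eps)D$.
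\end{thm}

In Section~\ref{token-sec} we pass tokens to show that every $K_{3,t}$-minor-free graph becomes nice after we discard a subgraph with small maximum degree. The discarded edges get a few colors of their own, and Theorem~\ref{upper} follows.

\begin{remark}
Our upper bound is only asymptotic. The proof needs $D$ to be very large, and it does not determine the lower order term.
\end{remark}

\section{Star Edge-Coloring Nice Graphs}\label{nice-sec}

This section is devoted to Theorem~\ref{nice-thm}. Fix a nice graph $G$, with the structure in Definition~\ref{nice}. The constants hidden by $O(\cdot)$ depend only on $\eps,b,r$.

Direct each edge of $G$ from a vertex to its anchor; by (e), this direction is unique. If an edge is directed from $v$ to $x$, then $x$ is a \emph{parent} of $v$ and $v$ is a \emph{child} of $x$. Each vertex has at most two parents, and if it has two, then they are adjacent in $H$. We first give each vertex a label. Next we choose the colors allowed on the edges entering each vertex. Finally, we color those edges by Hall's Theorem.

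Two distinct units \emph{conflict} if one contains a vertex $v$ and the other a vertex $w$ such that $w$ is a parent of $v$, or a parent of a parent of $v$, or at distance at most 2 from $v$ in $H$. For each $v$ there are at most $6+\eps^{-2}$ such vertices $w$. So the graph of conflicts has an orientation with outdegree at most $2(6+\eps^{-2})$. Hence it is $d$-degenerate, where $d:=\lceil4(6+\eps^{-2})\rceil$. Let $q:=\lceil d/\eps\rceil$ and $N:=3q6^q$. A \emph{label} consists of a \emph{type} in $[q]$, a \emph{code} in $\Z_6^q$, a \emph{phase} in $\Z_3$, and a \emph{side} in $\{1,2\}$. So there are $2N$ labels.

\begin{clm}\label{labels}
We can label the vertices so that the following hold.
\begin{enumerate}
\item[(i)] Mates have the same type, and their codes differ by $(2,\ldots,2)$.
\item[(ii)] Vertices in conflicting units have distinct types. The type of each vertex differs from the types of its parents and of their parents.
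\item[(iii)] If $A$ is nonempty and is the set of parents of exactly $\mu(A)$ vertices, then each label is used on at most $\frac{\mu(A)}{2(1-\eps)N}+O(1)$ of these vertices.
\end{enumerate}
\end{clm}

\begin{clmproof}
Order the members of each unit. Put two units in the same \emph{class} if they have the same size and the same anchors, and their corresponding members have the same parents. Consider the units in an order in which each conflicts with at most $d$ earlier ones. For the current unit, forbid the types of the earlier conflicting units; at least $2(1-\eps)N$ labels remain. Give the unit a remaining label that has so far been used least often in its class. Its first member takes this label. Its second member, if any, takes the same label with $(2,\ldots,2)$ added to the code.

This gives (i) and the first statement of (ii). A parent $x$ of $v$ lies outside the unit of $v$. So does each parent $w$ of $x$, since otherwise $x$ and $w$ would be anchors of each other, contrary to (e). This gives the second statement of (ii).

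In a class of $\nu$ units, the greedy rule uses each label at most $\frac{\nu}{2(1-\eps)N}+1$ times. The same bound holds among the first members of the class, and among its second members. By (b), at most $1+1/\eps$ anchor sets contain $A$. So the vertices in (iii) split into $O(1)$ groups, each consisting of all first members or all second members of a class. Summing over these groups gives (iii).
\end{clmproof}

We now define the tournament. A vertex with type $i$ and code $s$ \emph{beats} a pair $(j,s')\in[q]\times\Z_6^q$ if
\[
s_j-s'_i\in\{0,1,2\}\text{ and }i\le j,\qquad\text{or}\qquad s_j-s'_i\in\{1,2,3\}\text{ and }i>j.
\]
This relation has three properties.
\begin{enumerate}
\item[(T1)] Of any two vertices with distinct types, one beats the type and code of the other. Indeed, let these be $(i,s)$ and $(j,s')$ with $i<j$. The first vertex wins when $s_j-s'_i\in\{0,1,2\}$, and the second wins when $s_j-s'_i\in\{3,4,5\}$.
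\item[(T2)] Fix $j$ and a vertex $v$ of type $i$. Whether $v$ beats $(j,s')$ depends only on $s'_i$, and $v$ wins for exactly three values of $s'_i$, which are consecutive in $\Z_6$.
\item[(T3)] For mates, these two sets of three values differ by a shift of 2. So they share exactly one value.
\end{enumerate}

Let $n:=\lceil(1+6\eps)D/(12qr)\rceil$, let $n_0:=n/6^q$, and let $m:=\lceil n^{2/3}\rceil$. Our set of colors is the disjoint union of \emph{blocks} $\Omega_{g,j,u}$ of size $7n$, one for each $(g,j,u)\in[r]\times[q]\times\Z_3$. The colors in $\Omega_{g,j,u}$ have \emph{type} $j$ and \emph{phase} $u$. The total number of colors is $21qrn\le\frac74(1+6\eps)D+O(1)\le(\frac74+11\eps)D$. A vertex, or its unit, is \emph{split} by $\B_g$ if it has two anchors in distinct pieces of $\B_g$.

\begin{clm}\label{block}
Fix a block $\Omega=\Omega_{g,j,u}$. We can give each vertex $v$ a set $P(v)\subseteq\Omega$ and a map $\kappa_v:\Omega\to\Z_6^q$ so that the following hold.
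\begin{enumerate}
\item[(i)] Suppose $v$ is not split by $\B_g$ and $x$ is a parent of $v$. If $c\in P(x)$ and $v$ beats $(j,\kappa_x(c))$, then $c\notin P(v)$.
\item[(ii)] Fix a vertex $x$ and a code $s$, and let $S:=\{c\in P(x):\kappa_x(c)=s\}$. Then $|S|\ge4n_0-3m$. If $xy\in E(H)$ and $y$ is in the same piece of $\B_g$ as $x$, then $|S\setminus P(y)|\ge\frac32n_0-3m$; if $x$ and $y$ are also mates, then $|S\setminus P(y)|\ge2n_0-3m$. For any two distinct such vertices $y,y'$ (mates of $x$ or not), $|S\setminus(P(y)\cap P(y'))|\ge2n_0-3m$.
\end{enumerate}
\end{clm}

\begin{clmproof}
We write $M(v)$ for $\Omega\setminus P(v)$, and we build these sets in steps. First comes one step for each unit that is split by $\B_g$ or has no anchors; this step \emph{handles} that unit. Then comes one step for each piece $B$ of $\B_g$, in the order given by (e). It handles all units whose anchor set is nonempty and contained in $B$. So each unit is handled once. By (e), all vertices of $B$ are handled before the step for $B$. We maintain the following invariants among the vertices handled so far.
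\begin{enumerate}
\item[(I1)] $3n\le|M(v)|\le3n+m$.
\item[(I2)] If $v,v'$ are mates, then $n\le|M(v)\cap M(v')|\le n+m$.
\item[(I3)] If $v,v'$ are in distinct units and at distance at most 2 in $H$, then $n\le|M(v)\cap M(v')|\le\frac32n+m$.
\item[(I4)] If $yxy'$ is a path in $H$, then $|P(x)\cap P(y)\cap P(y')|\le2n+m$.
\end{enumerate}

Consider one step. For each unit $U$ that it handles, fix $W(U)\subseteq\Omega$ with $|W(U)|=n-m$. In the step for a piece, we require that $W(U)\subseteq M(a)$ for each anchor $a$ of $U$. This is possible by (I1)--(I3), since two anchors of a unit are adjacent in $H$. Now choose one map $\kappa:\Omega\to\Z_6^q$ uniformly at random. For each such unit $U$ and each $v\in U$, let
\[
M(v):=\{c\in\Omega\setminus W(U): v\text{ beats }(j,\kappa(c))\}.
\]
In the step for a piece $B$, we also let $\kappa_x:=\kappa$ for all $x\in B$. Statement (i) is immediate: if $c\in P(x)$, then $c\notin W(U)$, so $c\in M(v)$.

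We want each of the following counts to be within $m/10$ of the stated value. Here $v$ is any vertex handled in this step, and $U$ is its unit.
\begin{enumerate}
\item[(1)] The count $|M(v)|$, with value $3n+m/2$.
\item[(2)] The count $|M(v)\cap M(v')|$, with value $n+m/6$, when $v'$ is the mate of $v$.
\item[(3)] The count $|M(v)\cap Y|$, with value $\frac12|Y\setminus W(U)|$. Here $Y$ is $M(v')$ or $P(v')\cap P(v'')$, where $v',v''$ are handled in this step or earlier, lie outside $U$, and are at distance at most 2 from $v$ in $H$.
\item[(4)] In the step for a piece $B$, the count $|\{c\in Y:\kappa(c)=s\}|$, with value $|Y|/6^q$, for each code $s$. Here $Y$ is $P(x)$ or $P(x)\setminus P(y)$ or $P(x)\setminus(P(y)\cap P(y'))$, where $x,y,y'\in B$.
\end{enumerate}
In (1), (2), and (4), the count is a sum of at most $7n$ independent indicator variables. Its mean is the stated value, by (T2) and (T3), and because the sets in (4) were fixed in earlier steps. In (3), let $i$ be the type of $v$. By Claim~\ref{labels}(ii), neither $v'$ nor $v''$ has type $i$. So, by (T2), the set $Y$ does not depend on the $i$th coordinates of the values of $\kappa$. After conditioning on all other coordinates, we again have such a sum, with the stated mean.

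By Hoeffding's inequality~\cite{Hoeffding}, each count deviates by more than $m/10$ with probability at most $2\exp(-n^{1/3}/350)$. By (b), a step handles at most $2bD$ vertices and involves $O(D)=O(n)$ counts. As $D$ is large, some $\kappa$ avoids all these deviations, and we use that $\kappa$.

Now (1) and (2) give (I1) and (I2). By (I1), we have $2n+m\le|M(v')\setminus W(U)|\le3n+m$, so (3) gives (I3). For (I4), note that $|P(v')\cap P(v'')|\le n+|M(v')\cap M(v'')|$ by (I1). If two of $x,y,y'$ are mates, then (I4) follows from (I2). Otherwise, let $v$ be one of the three that is handled in this step, let $v',v''$ be the other two, and let $Y:=P(v')\cap P(v'')$. By (I3), we have $|Y|\le\frac52n+m$. So (3) gives
\[
|P(v)\cap Y|\le\tfrac12|Y|+\tfrac12|W(U)|+\tfrac m{10}\le\tfrac74n+\tfrac m{10}.
\]
Thus the invariants are maintained.

Finally, we prove (ii). The invariants give $|P(x)|\ge4n-m$ and $|P(x)\setminus(P(y)\cap P(y'))|\ge2n-2m$. They also show that $|P(x)\setminus P(y)|=|M(y)|-|M(x)\cap M(y)|$ is at least $\frac32n-m$, and is at least $2n-m$ when $x$ and $y$ are mates. So (ii) follows from (4).
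\end{clmproof}

Apply Claim~\ref{block} to every block. This defines $\kappa_v(c)$ for all colors $c$. The \emph{palette} $\Pi(v)$ is the union of the sets $P(v)$ over all blocks $\Omega_{g,j,u}$ such that $v$ is not split by $\B_g$.

Fix any linear order on $V(G)$. If a vertex has two parents, then its side selects the first or the second of them, and the edge to the selected parent is \emph{special}. No other edges are special. Consider an edge from a child $w$ to a parent $x$, where $w$ has type $j$, code $s$, and phase $u$. The \emph{request} of $wx$ is $(j,s,u+1)$ if $wx$ is special, and is $(j,s,u)$ otherwise. A color $c$ is \emph{suitable} for $wx$ if
\begin{itemize}
\item $c\in\Pi(x)$;
\item the type of $c$, the code $\kappa_x(c)$, and the phase of $c$ form the request of $wx$; and
\item when $wx$ is special, $c\notin\Pi(y)$, where $y$ is the other parent of $w$.
\end{itemize}

\begin{clm}\label{hall}
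For each vertex $x$, the edges entering $x$ can be given distinct suitable colors.
\end{clm}

\begin{clmproof}
Edges entering $x$ with distinct requests have no suitable color in common. So it suffices to verify Hall's condition for each nonempty set $E'$ of edges entering $x$ with a common request $(j,s,u)$. Let
\[
\alpha:=\frac D{(1-\eps)N}\qquad\text{and}\qquad\beta:=(1-3\eps)rn_0.
\]
Since $\eps\le\frac1{24}$, we have $4\beta\ge(1-3\eps)(1+6\eps)(1-\eps)\alpha\ge(1+\eps)\alpha$. Note that $\alpha$ is linear in $D$, whereas $m=o(D)$.

By (b), the children of $x$ have $O(1)$ distinct sets of parents. For each such set, exactly two labels, one with each side, give the edge to $x$ our request. If the set has size 2, then exactly one of these two labels makes that edge special. So Claim~\ref{labels}(iii) gives $|E'|\le\alpha+O(1)$, and gives $|E'|\le\frac12\alpha+O(1)$ if all edges of $E'$ are special.

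Given at most two neighbors of $x$ in $H$, condition (d) yields at least $(1-3\eps)r$ values of $g$ for which $x$ is not split and these neighbors lie in the same piece as $x$. In each case below, we sum a bound from Claim~\ref{block}(ii) over the blocks $\Omega_{g,j,u}$ with these values of $g$.

If some edge of $E'$ is not special, then it has at least $4\beta-O(m)$ suitable colors, which is more than $|E'|$. So assume that all edges of $E'$ are special, and consider the other parents of their tails. These are neighbors of $x$ in $H$. If they include two distinct vertices, or the mate of $x$, then at least $2\beta-O(m)$ colors are suitable for some edge of $E'$. Again this exceeds $|E'|$.

Otherwise, all tails have the same other parent $y$, which is not the mate of $x$. By (c), the vertices $x$ and $y$ have at most $\frac23D$ common children. So Claim~\ref{labels}(iii) gives $|E'|\le\frac13\alpha+O(1)$. The number of suitable colors is at least $\frac32\beta-O(m)\ge\frac38\alpha$, which suffices.
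\end{clmproof}

Let $\vph$ be the edge-coloring obtained by applying Claim~\ref{hall} at every vertex. Each edge entering a vertex $v$ has its color in $\Pi(v)$. Each edge leaving $v$ has a color of the same type as $v$.

\begin{clm}
The coloring $\vph$ is a star edge-coloring; thus Theorem~\ref{nice-thm} holds.
\end{clm}

\begin{clmproof}
Edges entering a vertex have distinct colors, by Claim~\ref{hall}. Two edges leaving it have colors with distinct phases. An entering edge and a leaving edge have colors with distinct types, by Claim~\ref{labels}(ii). So $\vph$ is proper. We check \eqref{star} for each path $vxw$. By symmetry, there are three cases.

First, suppose $x$ is a parent of $v$ and $w$ is a parent of $x$. The color $\vph(xw)$ has the type of $x$. Each color at $v$ has the type of $v$ or of a child of $v$. By Claim~\ref{labels}(ii), the color $\vph(xw)$ is missing at $v$.

Second, suppose $v$ and $w$ are both parents of $x$, and say that $xw$ is special. Then $\vph(xw)\notin\Pi(v)$, so this color is on no edge entering $v$. It is on no edge leaving $v$, since $x$ and $v$ have distinct types. So it is missing at $v$.

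Third, suppose $v$ and $w$ are both children of $x$. Let $c:=\vph(vx)$ and $c':=\vph(wx)$. Assume for now that $v$ and $w$ have distinct types. By (T1) and symmetry, $v$ beats the type and code of $w$. These equal the type of $c'$ and $\kappa_x(c')$. Since $c'\in\Pi(x)$, Claim~\ref{block}(i) and the definition of $\Pi(v)$ give $c'\notin\Pi(v)$. The colors on edges leaving $v$ differ in type from $c'$. So $c'$ is missing at $v$.

Assume instead that $v$ and $w$ have the same type, and that \eqref{star} fails. No child of $v$ has this type, so $c'$ is on a second edge leaving $v$. That edge is not special, because $c'\in\Pi(x)$. Hence $vx$ is special, and the phase of $c$ is one more than that of $c'$. By symmetry, the phase of $c'$ is one more than that of $c$. This is impossible in $\Z_3$.
\end{clmproof}

\section{Star Edge-Coloring Graphs with No $K_{3,t}$ Minor}\label{token-sec}

We now reduce Theorem~\ref{upper} to Theorem~\ref{nice-thm}. We need two known results on minor-free graphs. Given an order $\sigma$ of $V(G)$ and a vertex $v$, let $R(v)$ be the set of vertices later than $v$ that are joined to $v$ by a path of length at most 4 whose internal vertices are all earlier than $v$. The first result is a special case of a bound on generalized coloring numbers, applied to graphs with no $K_{t+3}$ minor.

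\begin{thmA}[van den Heuvel et al.~\cite{HOQRS}]
Let $t\ge3$ and $k:=9\binom{t+2}2$. Every graph with no $K_{3,t}$ minor has a vertex order $\sigma$ in which $|R(v)|\le k$ for all $v$.
\end{thmA}

In particular, each vertex has at most $k$ later neighbors, so every such graph is $(k+1)$-colorable.

To \emph{chop} a graph with \emph{width} $\lambda$ and \emph{offset} $\rho\in\Z_\lambda$, we choose a root in each component. We then delete each edge whose ends are at distances $\ell$ and $\ell+1$ from the root of their component, for some $\ell\equiv\rho\pmod\lambda$.

\begin{thmB}[Klein, Plotkin, and Rao~\cite{KPR}]
For each $t$ there are positive integers $h$ and $C$ with the following property. Let $J$ have no $K_{3,t}$ minor, and chop it $h$ times in succession with width $\lambda$, using any roots and offsets. Then any two vertices in the same component of the resulting graph are at distance at most $C\lambda$ in $J$.
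\end{thmB}

The main result of this section is the following.

\begin{thm}\label{reduce}
Fix $t\ge3$ and $\eps\in(0,1)$, and let $k$ be as in Theorem~A. There are positive integers $b$ and $r$ such that the following holds for all sufficiently large $D$. If $G$ has no $K_{3,t}$ minor and $\Delta(G)\le D$, then $G$ has a subgraph $F$ such that $\Delta(F)\le3k\eps D$ and $G-E(F)$ is nice w.r.t.~$D,\eps,b,r$.
\end{thm}

We first show that this is enough. The argument combines the edge-partition lemma of Wang, Wang, and Wang~\cite{WWW} with the contraction argument of Faudree et al.~\cite{FSGT}.

\begin{prop}
Theorems~\ref{nice-thm} and~\ref{reduce} imply Theorem~\ref{upper}.
\end{prop}

\begin{proof}
Fix $\eps\le\frac1{24}$, and take $F$ from Theorem~\ref{reduce}. By Vizing's Theorem, $E(F)$ splits into at most $3k\eps D+1$ matchings. Contracting one of these matchings in $G$ gives a graph with no $K_{3,t}$ minor, which is $(k+1)$-colorable. So each matching splits into at most $k+1$ induced matchings of $G$. Give each of these induced matchings a new color, and color $G-E(F)$ by Theorem~\ref{nice-thm}.

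In a 2-colored path or cycle with four edges, each color is used on two edges that are joined by a third. So such a path or cycle uses no new color. It therefore lies in $G-E(F)$, which is impossible. Thus
\[
\st(G)\le(\tfrac74+11\eps)D+(k+1)(3k\eps D+1).
\]
Since $k$ depends only on $t$, this is at most $(\frac74+\delta)D$ when $\eps$ is small and $D$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduce}]
Let $\sigma$ be an order for $G$ from Theorem~A. The words \emph{earlier} and \emph{later}, applied to vertices, refer to $\sigma$.

Call two vertices mates if they have more than $\frac23D$ common neighbors. If a vertex had two mates, then the three would have more than $\frac13D\ge t$ common neighbors, giving a copy of $K_{3,t}$. So each vertex has at most one mate, and this defines the units. Two mates have at most $2k$ common neighbors that are later than one of them. Hence, for each unit of size 2, we can fix a common neighbor that is earlier than both mates; call it the \emph{link} of the unit.

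For each unit $U$, let $L(U)$ be the set of vertices outside $U$ that are later neighbors of some member of $U$. Initially, all vertices of $L(U)$ are anchors of $U$. In each of three rounds, units give up some of their anchors. Whenever $U$ gives up an anchor, it passes that vertex a \emph{token}. We will show that no vertex receives many tokens.

Call $U$ \emph{late} for a vertex $p$ if $p\in L(U)$ and some member of $U$ is later than $p$.

\begin{clm}\label{reach}
At most $k$ units are late for each vertex $p$. If $p\in L(U)$ and $U$ is not late for $p$, then every vertex of $L(U)$ that is later than $p$ lies in $R(p)$.
\end{clm}

\begin{clmproof}
Suppose $p\in L(U)$, and let $v\in U$ be a neighbor of $p$ that is earlier than $p$. If $U$ has size 2, then let $v'$ be the mate of $v$ and let $w$ be the link. If $U$ is late for $p$, then the path $pvwv'$ shows that $v'\in R(p)$. As units are disjoint, this proves the first statement. Otherwise, the members of $U$ and its link are all earlier than $p$. So, for each $a\in L(U)$ later than $p$, the path $pva$ or the path $pvwv'a$ shows that $a\in R(p)$.
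\end{clmproof}

In Round 1, each unit gives up all but its last two anchors in $\sigma$. In Round 2, we consider each pair of vertices that is the anchor set of fewer than $\eps D$ units. Every unit with this anchor set gives up the earlier vertex of the pair.

\begin{clm}\label{rounds}
In Rounds 1 and 2 together, each vertex receives at most $k\eps D+tk^2+k$ tokens.
\end{clm}

\begin{clmproof}
Fix a vertex $p$. Each unit passes $p$ at most one token, so by Claim~\ref{reach} at most $k$ tokens come from units that are late for $p$. We now consider only the other units.

If such a unit passes $p$ a token in Round 1, then the two anchors that it keeps lie in $R(p)$. Suppose $t$ of these units keep the same anchors $a$ and $a'$. To each of them that has size 2, add a common neighbor of its members. Since $D$ is large, we can choose these neighbors to be distinct, and to avoid $p$, $a$, $a'$, and all $t$ units. We obtain $t$ disjoint connected sets, each adjacent to $p$, $a$, and $a'$. This gives a $K_{3,t}$ minor, a contradiction. So these units pass $p$ at most $tk^2$ tokens in Round 1.

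If such a unit passes $p$ a token in Round 2, then its other anchor lies in $R(p)$. Each of the at most $k$ choices for this anchor accounts for fewer than $\eps D$ tokens.
\end{clmproof}

Let $H_0$ be the graph on $V(G)$ whose edges are the anchor sets of size 2 after Round 2. Each vertex is an anchor of at most $D$ units, since it has a neighbor in each of them. Each edge of $H_0$ is the anchor set of at least $\eps D$ units. Hence $\Delta(H_0)\le1/\eps$.

\begin{clm}\label{pieces}
For some $b$ and $r$ depending only on $t$ and $\eps$, there are partitions $\B_1,\ldots,\B_r$ of $V(G)$ into pieces of size at most $b$, such that each edge of $H_0$ has its ends in distinct pieces for at most $\eps r$ of these partitions.
\end{clm}

\begin{clmproof}
For each edge $aa'$ of $H_0$, choose one unit with anchors $a$ and $a'$. Then choose an $a,a'$-path in $G$ of length at most 4 whose internal vertices are members of this unit or its link. Let $J$ be the spanning subgraph of $G$ formed by these paths. Each vertex is an end of at most $1/\eps$ of the paths, and its own unit is chosen at most once. It is the link of at most $k$ units, since the members of those units are its later neighbors. So $\Delta(J)\le1/\eps+2k+2$.

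Take $h$ and $C$ from Theorem~B, and let $\lambda:=\lceil4h/\eps\rceil$ and $r:=\lambda^h$. For each of the $r$ sequences of $h$ offsets, chop $J$ a total of $h$ times with width $\lambda$ and these offsets. Always root each component at its earliest vertex. The components that remain form a partition of $V(G)$. By Theorem~B, each has size at most $b:=\lceil1/\eps+2k+3\rceil^{C\lambda}$.

Given the earlier offsets, at most one value of the next offset deletes a given edge of $J$. So each edge of $J$ is deleted for at most $hr/\lambda\le\eps r/4$ sequences. The ends of an edge of $H_0$ are separated only if one of the at most 4 edges on its path is deleted.
\end{clmproof}

Round 3 produces the orders required by Definition~\ref{nice}(e). For each $g\in[r]$ in turn, we order the pieces of $\B_g$ from last to first, as follows. Draw an arc from each vertex to each of its current anchors. At most $2b$ arcs start in each piece. So, among the pieces not yet placed, some piece $B$ contains the heads of at most $2b$ arcs that start in unplaced pieces (including $B$ itself). Place $B$ after all other unplaced pieces. For each of these at most $2b$ arcs, say from $v$ to $a$, the unit of $v$ gives up the anchor $a$. Now every arc that ends in $B$ starts in a piece that comes strictly after $B$. This remains true as further anchors are given up. In all, each vertex receives at most $2br$ tokens in Round 3.

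Let $F$ consist of the edges that join mates, together with each edge $vp$ such that $v$ is earlier than $p$ and the unit of $v$ passed a token to $p$. In $F$, each vertex has at most $k$ later neighbors. It also has at most two earlier neighbors for each token it received, and possibly its mate. So Claim~\ref{rounds} gives
\[
\Delta(F)\le k+1+2(k\eps D+tk^2+k+2br)\le3k\eps D,
\]
because $D$ is large.

It remains to check Definition~\ref{nice} for $G-E(F)$. The later end of each remaining edge is still an anchor of its earlier end, which gives (a). Each vertex is an anchor of at most $D$ units, and $H\subseteq H_0$; this gives (b) and, by Claim~\ref{pieces}, also (d). The choice of mates gives (c), and Round 3 gives (e).
\end{proof}

\section{Open Questions}

Theorems~\ref{lower} and~\ref{upper} leave a gap of $o(D)$. For trees, outerplanar graphs, and planar graphs without 4-cycles, the corresponding gap is bounded.

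\begin{ques}
Is there a constant $c$ such that every planar graph $G$ has $\st(G)\le\frac74\Delta(G)+c$?
\end{ques}

Our proof relies on splitting the colors into blocks, so it gives no bound for list coloring.

\begin{ques}
If $G$ is planar with maximum degree $D$, and each edge has a list of $(\frac74+o(1))D$ colors, must $G$ have a star edge-coloring from these lists?
\end{ques}

It is also natural to consider larger sparse classes. The graphs in Example~\ref{ex1} are 2-degenerate, and so are nice graphs.

\begin{ques}
For each $k\ge2$, what is the least $\alpha_k$ such that every $k$-degenerate graph $G$ with $\Delta(G)\le D$ has $\st(G)\le(\alpha_k+o(1))D$? Is $\alpha_2=\frac74$?
\end{ques}

We close by showing that $\alpha_k\ge2k/(k+1)$. In particular, $K_{8,D}$ needs at least $\frac{16}9D$ colors, so Theorem~\ref{upper} does not extend to all proper minor-closed classes. The count is similar to the one used for complete graphs in~\cite{DMS}.

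\begin{example}
Fix $D\ge k$ and a star edge-coloring of $K_{k,D}$ with $Q$ colors. Let $X$ be the part of size $k$, and suppose color $c$ is used at $d_c$ vertices of $X$. So $\sum_cd_c=kD$. Count the pairs $(e,x)$ such that $x\in X$ and the color of edge $e$ is missing at $x$. Applying \eqref{star} to the paths with both ends in $X$ gives $\sum_cd_c(k-d_c)\ge D\binom k2$. Hence $\sum_cd_c^2\le\frac12k(k+1)D$. By the Cauchy--Schwarz inequality, $Q\ge(kD)^2/\sum_cd_c^2\ge\frac{2k}{k+1}D$.\hfill$\diamondsuit$
\end{example}

\end{document}
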